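\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\partial}
\newcommand{\barf}{\overline{f}}
\newcommand{\ilim}{\varprojlim}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Per}{Per}

\title[The parameterized Brown--Barge--Martin theorem]
{A short proof of the parameterized Brown--Barge--Martin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45 (primary), 54F17, 37E30 (secondary)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boyland, de Carvalho
and Hall that the inverse limits of a family of maps of the spine of a manifold
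can be realized as continuously varying attractors of a family of
homeomorphisms. One telescoping estimate yields the homeomorphisms, their
continuity in the parameter, and the continuity of the attractors.
\end{abstract}

\maketitle

\section{Introduction}

Attractors of invertible systems are often modelled by inverse limits of
non-invertible ones, as in the work of Williams~\cite{williams}. Barge and
Martin~\cite{bargemartin} went in the opposite direction: starting from an
arbitrary map of the interval, they produced a homeomorphism of the plane whose
global attractor is the inverse limit of that map. Their method is to extend
the map to a uniform limit of homeomorphisms~$H$ of the ambient space, and then
to identify the inverse limit of~$H$ with the ambient space by a theorem of
Brown~\cite{brown}.

Boyland, de Carvalho and Hall~\cite[Theorem~3.1]{BCH} proved that this can be
done in families. Given suitable maps~$f_t$ of a spine~$E$ of a compact
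manifold~$M$, they obtained homeomorphisms~$\Phi_t$ of~$M$, with
attractors~$\Lambda_t$ carrying the natural extensions of the~$f_t$, such that
both $\Phi_t$ and~$\Lambda_t$ depend continuously on~$t$. The theorem has since
been used to study rotation sets~\cite{BCHrot}, prime ends~\cite{BCHprime,BCL},
and pseudo-arc and pseudo-circle attractors~\cite{CO,COcircle}.

The proof in~\cite{BCH} assembles the family into a single map of $M\times I$,
where $I$ is the parameter space, and adapts Ancel's Baire category
proof~\cite{ancel} of Brown's theorem to a space of slice-preserving maps. The
resulting homeomorphism is then cut into slices, and a separate two-stage
argument establishes the continuity of the attractors. The later treatments
known to us either follow this proof, as in~\cite{BCL}, or extend the machinery
of Brown's original proof, as \v{C}in\v{c} and Oprocha~\cite{CO} do for a
non-compact family of interval maps.

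The purpose of this paper is to give a simpler proof of the full theorem
(Theorem~\ref{main} below), which does not appeal to Brown's theorem, to Baire
category, or to the inverse limit of $M\times I$. We write down the coordinates
$g_0,g_1,\ldots$ of a map \emph{from}~$M$ \emph{to} the inverse limit of~$H$,
together with homeomorphisms~$h_j$ of~$M$, all continuous in~$t$, such that
\[
d(h_j\circ g_j,\id)<2^{-j}\epsilon .
\]
The sum which shows that $g_j$ exists also proves this inequality, and the
inequality replaces each of the substantial steps of the earlier proof. It shows
that the~$g_j$ separate points; its case $j=0$ says that the semiconjugacy is
close to the identity; and it exhibits $\Phi_t$ and~$\Lambda_t$ as uniform
limits of the continuous families $h_j\circ H\circ g_j$ and $h_j(f^m(E))$.

The map~$H$, and the definition of~$\Phi_t$ from its natural extension, are
those of~\cite{bargemartin,BCH}. Choosing each approximating homeomorphism after
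its predecessors, and passing to limits of composites drawn from two nearby
inverse sequences, are ideas of Brown~\cite{brown}; see also
Mioduszewski~\cite{mio}. Limits of the same shape appear as wave operators in
scattering theory (see~\cite{nelson}). Our contribution is to arrange the
approximation so that a single estimate does all of the work.

The estimate is proved in Section~\ref{sec:coords}, and the theorem is deduced
in Section~\ref{sec:main}. Section~\ref{sec:apps}, which is not needed for the
proof, applies the same estimate to families which do not stabilize and to
non-compact parameter spaces.

\subsection*{Definitions and notation}
All metrics are written~$d$, apart from the Hausdorff metric~$d_H$. For a
compact metric space~$X$, let $\cC(X)$ be the complete space of continuous maps
$X\to X$ with the uniform metric, and let $\cH(X)$ be the subspace of
homeomorphisms. Composition is written as juxtaposition, and $0\in\N$.

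Until Section~\ref{sec:noncompact}, the parameter space~$I$ is a compact metric
space. A family $\{f_t\}_{t\in I}$ in~$\cC(X)$ is \emph{continuous} if
$t\mapsto f_t$ is continuous, or equivalently if $f_t(x)$ is continuous in
$(x,t)$. Continuity of families is preserved by composition, by inversion of
homeomorphisms, and by limits which are uniform in~$t$. In proofs we usually
omit the subscript~$t$; every estimate then holds for all~$t$ at once.

\section{Coordinates on families of inverse limits}
\label{sec:coords}

A \emph{backward orbit} of $f\in\cC(X)$ is a sequence $\uy=(y_0,y_1,\ldots)$
with $f(y_{j+1})=y_j$ for all~$j$. The backward orbits form a compact subspace
$\ilim(X,f)$ of~$X^\N$, the \emph{inverse limit}. Applying~$f$ to every
coordinate defines the \emph{natural extension}~$\hat f$, a homeomorphism of
$\ilim(X,f)$ whose inverse deletes~$y_0$.

\begin{theorem}\label{coords}
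Let $X$ be a compact metric space, and let $\{P_{a,t}\}$, for
$(a,t)\in[0,1/2]\times I$, be a continuous family in~$\cC(X)$ whose members with
$a>0$ are homeomorphisms. Put $H_t=P_{0,t}$, and let $\epsilon>0$. Then there
are continuous families $\{h_{j,t}\}$ in~$\cH(X)$ and $\{g_{j,t}\}$ in~$\cC(X)$,
for $j\in\N$, with $h_{0,t}=\id$, such that for every~$t$:
\begin{enumerate}[(a)]
\item $d(h_{j,t}\,g_{j,t},\id)<2^{-j}\epsilon$ for all~$j$;
\item $G_t=(g_{0,t},g_{1,t},\ldots)$ is a homeomorphism from $X$ onto
  $\ilim(X,H_t)$;
\item if $H_t(B)=B$, and $P_{a,t}=H_t$ on~$B$ for all~$a$, then $g_{0,t}$ is the
  identity on~$B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with $h_0=\id$. Given $h_0,\ldots,h_n$, use uniform continuity on
$[0,1/2]\times I$ to choose $a_n>0$, independent of~$t$, so small that
\begin{equation}\label{choice}
d\bigl(h_jH^{n-j}P_{a_n},\;h_jH^{n-j}H\bigr)<2^{-n-2}\epsilon
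\qquad(0\le j\le n),
\end{equation}
and put $h_{n+1}=h_nP_{a_n}$. Composing on the right with $h_{n+1}^{-1}$
turns~\eqref{choice} into
\[
d\bigl(h_jH^{n-j}h_n^{-1},\;h_jH^{n+1-j}h_{n+1}^{-1}\bigr)<2^{-n-2}\epsilon .
\]
For fixed~$j$, the sequence $(h_jH^{n-j}h_n^{-1})_{n\ge j}$ begins with the
identity. Summing over $n\ge j$ shows that it converges, uniformly in~$t$, to a
map within $2^{-j-1}\epsilon$ of the identity. Write this limit as $h_jg_j$.
Then $g_j$ is a continuous family, (a) holds, and
\begin{equation}\label{limit}
g_j=\lim_{n\to\infty}H^{n-j}h_n^{-1}\qquad\text{in }\cC(X).
\end{equation}

By~\eqref{limit} we have $Hg_{j+1}=g_j$, so $G$ maps $X$ continuously into
$\ilim(X,H)$. It is injective because $x=\lim_j h_jg_j(x)$ by~(a). If $\uy$ is
any backward orbit of~$H$ and $x_n=h_n(y_n)$, then $H^{n-j}h_n^{-1}(x_n)=y_j$
for $n\ge j$, so $g_j(x_n)\to y_j$ by~\eqref{limit}. Thus $G(x_n)\to\uy$, and
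$\uy$ belongs to the compact set~$G(X)$. This proves~(b).

In the situation of~(c), $h_n$ agrees with $H^n$ on~$B$ and maps $B$ onto
itself. Hence $H^nh_n^{-1}$ is the identity on~$B$, and so is its limit~$g_0$.
\end{proof}

\section{The parameterized construction of attractors}
\label{sec:main}

We first recall the terminology of~\cite{BCH}. Let $M$ be a compact manifold
with $\bd M\ne\emptyset$. A set $E\subset M$ is a \emph{boundary retract} if
there is a continuous map $\bd M\times[0,1]\to M$, which we write as
$(\eta,s)\mapsto[\eta,s]$, that satisfies $[\eta,0]=\eta$, takes
$\bd M\times[0,1)$ homeomorphically onto $M-E$, and takes $\bd M\times\{1\}$
onto~$E$. The \emph{height} $s$ of a point $[\eta,s]$ is well defined, and
$R[\eta,s]=[\eta,1]$ is a retraction of~$M$ onto~$E$.

An \emph{unwrapping} of $f\in\cC(E)$ is a homeomorphism $\barf\in\cH(M)$ such
that $R\barf=f$ on~$E$ and $\barf^k=\id$ on~$\bd M$ for some $k>0$. Like every
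homeomorphism of~$M$, it preserves~$\bd M$. A family $\{f_t\}$ \emph{unwraps
in~$M$} if unwrappings~$\barf_t$ can be chosen to form a continuous family. The
map~$f$ \emph{stabilizes at iterate~$m$} if $f^{m+1}(E)=f^m(E)$.

The following is Theorem~3.1 of~\cite{BCH}, with the boundary behaviour
in~(a)(iii) made more precise.

\begin{theorem}\label{main}
Let $E$ be a boundary retract of the compact manifold~$M$. Let
$\{f_t\}_{t\in I}$ be a continuous family in~$\cC(E)$ which unwraps in~$M$, with
unwrappings $\{\barf_t\}$, and whose members all stabilize at the same
iterate~$m$. Given $\epsilon>0$, there are continuous families $\{\Phi_t\}$
in~$\cH(M)$ and $\{g_t\}$ in~$\cC(M)$, and compact sets
$\Lambda_t=\Phi_t(\Lambda_t)\subset M$, with the following properties.
\begin{enumerate}[(a)]
\item For every~$t$:
  \begin{enumerate}[(i)]
  \item the restriction of $\Phi_t$ to $\Lambda_t$ is topologically conjugate
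    to the natural extension $\hat f_t$ on $\ilim(E,f_t)$;
  \item $\omega(x,\Phi_t)\subset\Lambda_t$ for every $x\in M-\bd M$;
  \item $\Phi_t=\barf_t$ on~$\bd M$, so that $\Phi_t^k$ is the identity
    on~$\bd M$ whenever $\barf_t^{\,k}$ is.
  \end{enumerate}
\item $d(g_t,\id)<\epsilon$, $g_t(\Lambda_t)=f_t^m(E)$, and $f_tg_t=g_t\Phi_t$
  on~$\Lambda_t$.
\item $g_t$ maps the periodic points of $\Phi_t$ in $\Lambda_t$ bijectively onto
  the periodic points of~$f_t$.
\item The map $t\mapsto\Lambda_t$ is continuous in the Hausdorff metric.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le a\le1/2$, put $R_a[\eta,s]=[\eta,1-a+as]$, so that $R_0=R$, and define
\[
P_a[\eta,s]=
\begin{cases}
[\,\barf(\eta),\,2(1-a)s\,] & \text{if } s\le 1/2,\\
R_a\barf\,[\eta,2s-1] & \text{if } s\ge 1/2.
\end{cases}
\]
The two lines agree at $s=1/2$, and the value at $s=1$ depends only on the point
$[\eta,1]$. Since $(a,t,\eta,s)\mapsto(a,t,[\eta,s])$ is a continuous surjection
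of compact metric spaces, and hence a quotient map, $\{P_{a,t}\}$ is a
continuous family. For $a>0$, the map~$P_a$ takes $\{s<1/2\}$ bijectively onto
$\{s<1-a\}$ and $\{s\ge1/2\}$ bijectively onto $\{s\ge1-a\}$, so it is a
homeomorphism. Writing $H=P_0$, we read off that
\begin{enumerate}[(I)]
\item $H=f$ on~$E$;
\item $H$ takes points of height $s$ to points of height $\min(2s,1)$; and
\item $P_a=\barf$ on~$\bd M$ for all~$a$.
\end{enumerate}

Take $h_j$, $g_j$ and $G$ from Theorem~\ref{coords}, and set
\[
\Phi=G^{-1}\hat HG,\qquad g=g_0,\qquad
\Lambda=\{x\in M: g_j(x)\in E\text{ for all }j\}.
\]
Then $\Phi$ is a homeomorphism and $g_j\Phi=Hg_j$ for all~$j$.
Theorem~\ref{coords}(a) gives
\[
d(h_jHg_j,\Phi)=d(h_jg_j\Phi,\Phi)<2^{-j}\epsilon,
\]
so $\{\Phi_t\}$ is a uniform limit of continuous families and is therefore
continuous.

\medskip\noindent\textit{Property (a):}
By~(I), $G$ takes $\Lambda$ onto $\ilim(E,f)$, where $\hat H=\hat f$. Hence
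$\Lambda$ is compact and invariant, and (i) holds.

Let $\eta\in\bd M$. By~(III) and Theorem~\ref{coords}(c), $g(\eta)=\eta$.
By~(II) and~(III), only one backward orbit of~$H$ begins at~$\eta$. As $G$ is
injective, it follows that
\begin{equation}\label{boundary}
g^{-1}(\eta)=\{\eta\}\qquad\text{for all }\eta\in\bd M.
\end{equation}
Since $g\Phi(\eta)=Hg(\eta)=\barf(\eta)\in\bd M$, this gives
$\Phi(\eta)=\barf(\eta)$, which is~(iii).

If $x\notin\bd M$, then $g(x)$ has positive height by~\eqref{boundary}. For
each~$j$, (II) now shows that $g_j\Phi^n(x)=H^{n-j}g(x)$ lies in the closed
set~$E$ for all large~$n$. So every~$g_j$ maps $\omega(x,\Phi)$ into~$E$, which
is~(ii).

\medskip\noindent\textit{Property (b):}
The bound on $d(g,\id)$ is the case $j=0$ of Theorem~\ref{coords}(a), and
$g\Phi=Hg=fg$ on~$\Lambda$ by~(I). Every coordinate of a backward orbit of~$f$
lies in $f^m(E)$. Conversely, $f$ maps $f^m(E)$ onto itself, so each point of
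this set is the $j$th coordinate of some backward orbit. Thus
\begin{equation}\label{image}
g_j(\Lambda)=f^m(E)\qquad\text{for all }j.
\end{equation}

\medskip\noindent\textit{Property (c):}
The map $f$ permutes its set $\Per(f)$ of periodic points. So a backward orbit
is periodic under~$\hat f$ exactly when it lies in $\Per(f)$, and each point of
$\Per(f)$ begins exactly one such orbit. Now apply the conjugacy~$G$.

\medskip\noindent\textit{Property (d):}
By~\eqref{image} and Theorem~\ref{coords}(a),
\begin{equation}\label{hausdorff}
d_H\bigl(\Lambda_t,\;h_{j,t}f_t^m(E)\bigr)\le 2^{-j}\epsilon .
\end{equation}
For each~$j$, the set $h_{j,t}f_t^m(E)$ is the image of the fixed compact
set~$E$ under a continuous family of maps, so it depends continuously on~$t$.
Hence so does the uniform limit~$\Lambda_t$.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item As in~\cite{BCH}, the exponent~$k$ in (a)(iii) is inherited from the
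  unwrappings. In particular, an exponent common to all the~$\barf_t$ is common
  to all the~$\Phi_t$. The periodicity of~$\barf_t$ on~$\bd M$ is used nowhere
  else.
\item The proof of Theorem~\ref{coords}(a),(b) only needs homeomorphisms close
  enough to~$H$ to satisfy~\eqref{choice}. When $I$ is a point, it is therefore
  also a proof of Brown's theorem for a single bonding map.
\end{enumerate}
\end{remarks}

\section{Applications}
\label{sec:apps}

\subsection{Families which do not stabilize}
It is observed in~\cite{BCH} that property~(a) does not require stabilization,
and that (d) can fail without it. The estimate~\eqref{hausdorff} identifies the
exact condition for~(d). Put $K_t=\bigcap_{n\ge0}f_t^n(E)$.

\begin{corollary}\label{nostab}
Without the stabilization hypothesis, properties (a), (b) and~(c) of
Theorem~\ref{main} hold with $K_t$ in place of $f_t^m(E)$. Property~(d) holds if
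and only if $t\mapsto K_t$ is continuous in the Hausdorff metric.
\end{corollary}

\begin{proof}
Every backward orbit of~$f_t$ lies in~$K_t$, and $f_t(K_t)=K_t$ by compactness.
Hence \eqref{image} and~\eqref{hausdorff} hold with $K_t$ in place of
$f_t^m(E)$, and stabilization was used nowhere else in (a)--(c). If $K_t$ varies
continuously, then so do the sets $h_{j,t}(K_t)$ and their uniform
limit~$\Lambda_t$. The converse follows from $K_t=g_t(\Lambda_t)$.
\end{proof}

\subsection{Non-compact parameter spaces}
\label{sec:noncompact}
\v{C}in\v{c} and Oprocha~\cite{CO} developed a version of the construction in
the disk for a particular non-compact space of interval maps, with additional
control of measures. The topological conclusions hold for any metric parameter
space, where continuity of a family means continuity of $t\mapsto f_t$.

\begin{corollary}
Theorem~\ref{main} and Corollary~\ref{nostab} remain true when $I$ is an
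arbitrary metric space.
\end{corollary}

\begin{proof}
The family $\{P_{a,t}\}$ is still continuous, since this can be checked on
compact sets of parameters. The only other use of the compactness of~$I$ was in
choosing~$a_n$, and it is enough for~$a_n$ to be a positive continuous function
of~$t$ satisfying~\eqref{choice}. Assume that $\epsilon\le1$ and, given
$h_0,\ldots,h_n$, put
\[
D(a,t)=a+\max_{0\le j\le n}\ \max_{0\le b\le a}\,
d\bigl(h_{j,t}H_t^{n-j}P_{b,t},\;h_{j,t}H_t^{n+1-j}\bigr).
\]
This function is continuous, and strictly increasing in~$a$, with $D(0,t)=0$ and
$D(1/2,t)\ge1/2$. So the equation $D(a,t)=2^{-n-2}\epsilon$ has a unique
solution $a_n(t)\in(0,1/2)$, which depends continuously on~$t$ and
satisfies~\eqref{choice}.
\end{proof}

In particular, $I$ can be taken to be the space of all unwrappings of all
self-maps of~$E$. The construction is then a single continuous map
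$\barf\mapsto\Phi$, which serves for every family at once.

\begin{thebibliography}{99}

\bibitem{ancel}
F.~D. Ancel, \emph{An alternative proof of M.~Brown's theorem on inverse
sequences of near homeomorphisms}, Geometric topology and shape theory
(Dubrovnik, 1986), Lecture Notes in Math. 1283, Springer, 1987, 1--2.

\bibitem{bargemartin}
M.~Barge and J.~Martin, \emph{The construction of global attractors},
Proc. Amer. Math. Soc. 110 (1990), 523--525.

\bibitem{BCL}
J.~P. Boro\'nski, J.~\v{C}in\v{c} and X.-C. Liu, \emph{Prime ends dynamics in
parametrised families of rotational attractors}, J. London Math. Soc. (2) 102
(2020), 557--579.

\bibitem{BCH}
P.~Boyland, A.~de Carvalho and T.~Hall, \emph{Inverse limits as attractors in
parameterized families}, Bull. London Math. Soc. 45 (2013), 1075--1085;
arXiv:1205.5660.

\bibitem{BCHrot}
P.~Boyland, A.~de Carvalho and T.~Hall, \emph{New rotation sets in a family of
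torus homeomorphisms}, Invent. Math. 204 (2016), 895--937.

\bibitem{BCHprime}
P.~Boyland, A.~de Carvalho and T.~Hall, \emph{Natural extensions of unimodal
maps: virtual sphere homeomorphisms and prime ends of basin boundaries},
Geom. Topol. 25 (2021), 111--228.

\bibitem{brown}
M.~Brown, \emph{Some applications of an approximation theorem for inverse
limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem{CO}
J.~\v{C}in\v{c} and P.~Oprocha, \emph{Parametrized family of pseudo-arc
attractors: physical measures and prime end rotations}, arXiv:2107.10347.

\bibitem{COcircle}
J.~\v{C}in\v{c} and P.~Oprocha, \emph{Parameterized family of annular
homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

\bibitem{mio}
J.~Mioduszewski, \emph{Mappings of inverse limits}, Colloq. Math. 10 (1963),
39--44.

\bibitem{nelson}
E.~Nelson, \emph{Topics in dynamics I: Flows}, Princeton University Press, 1969.

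\bibitem{williams}
R.~F. Williams, \emph{Expanding attractors}, Inst. Hautes \'Etudes Sci. Publ.
Math. 43 (1974), 169--203.

\end{thebibliography}

\end{document}
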